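\documentclass{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1.1in]{geometry}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{defn}[prop]{Definition}
\theoremstyle{definition}
\newtheorem{rem}[prop]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\BPS}{\mathcal{BPS}}
\newcommand{\IC}{\mathrm{IC}}
\newcommand{\A}{\widehat{A}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\OO}{\mathcal{O}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}

\title{Nonvanishing of BPS sheaves and finiteness of Jacobi algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

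\begin{document}

\begin{abstract}
A flopping curve has finitely many BPS states, and so does any finite-dimensional Jacobi algebra of a symmetric quiver. We prove the converse for Jacobi algebras: a symmetric quiver with potential whose BPS states are isolated and finite in number has a finite-dimensional Jacobi algebra. On the way we determine the support of the BPS sheaves of an arbitrary potential, and show that every brick gives rise to a BPS state. For quivers with one vertex, which describe the smooth rational curves in Calabi--Yau 3-folds, either the BPS sheaves vanish in all degrees above six, or they vanish in no degree.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
The refined Donaldson--Thomas theory of Kontsevich and Soibelman \cite{KS} counts objects in a 3-Calabi--Yau category by means of the vanishing cycles of a potential. Davison and Meinhardt carried out this count for $(-2)$-curves in \cite{DM17}. They found that all the self-extensions of the structure sheaf of a curve of width $k$ are accounted for by one invariant, the vanishing cycles of $x^{k+1}$. In \cite{DM20} they showed that the theory of any symmetric quiver $Q$ with potential $W$ is generated in the same way by perverse sheaves $\BPS_{W,d}$, one for each dimension vector $d$.
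\medbreak
The finiteness seen in \cite{DM17} holds for every flop. The Gopakumar--Vafa invariants of a flopping curve vanish in degrees above its length, which is at most six \cite{KM,BKL,Katz}. They determine the dimension of the contraction algebra of Donovan and Wemyss \cite{DW,Toda15}. Davison \cite{Dav} extended this to finite-dimensional Jacobi algebras, for which each BPS sheaf is a finite-dimensional vector space and almost all of them are zero. These results leave open whether Donaldson--Thomas theory can recognise a finite-dimensional algebra. To decide this one has to show that BPS sheaves are \emph{nonzero}, for a potential with no grading or other special structure. As noted in \cite[Sec.1.2]{Dav}, direct calculation is out of reach well before degree seven.
\medbreak
Write $\A_W$ for the completed Jacobi algebra. We prove in Theorem \ref{main} that for every symmetric quiver and every convergent potential
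\begin{equation}\label{intromain}
\dim \A_W<\infty\quad\Longleftrightarrow\quad \bigoplus_d\BPS_{W,d}\ \text{ is a finite sum of skyscraper sheaves,}
\end{equation}
where each sheaf is taken near the origin of its moduli space. It follows that an arbitrary quiver with potential, with finitely many BPS states for a single generic stability condition, has a finite-dimensional Jacobi algebra (Corollary \ref{chamber}). When $Q$ has one vertex the result is sharper. By Theorem \ref{dich} and Corollary \ref{six}, either
\[
\BPS_{W,n}=0\ \text{ for all } n>6,\qquad\text{or}\qquad \BPS_{W,n}\neq0\ \text{ for all } n\geq1,
\]
and the first alternative holds exactly when $\A_W$ is a finite module over a ring of power series in one of its elements. This applies to any smooth rational curve in a projective Calabi--Yau 3-fold, whatever its normal bundle.
\medbreak
Two general results lie behind these statements. Theorem \ref{irred} says that the intersection complex of the moduli space of a symmetric quiver has irreducible characteristic cycle. Consequently the support of $\BPS_{W,d}$ consists precisely of the limits of simple modules for small perturbations of $W$. Theorem \ref{brick} says that $\BPS_{W,d}\neq 0$ whenever $\A_W$ has a brick of dimension $d$, that is, a module with only scalar endomorphisms. One consequence makes no mention of Donaldson--Thomas theory: the walls in the space of stability conditions of any Jacobi algebra of a symmetric quiver form a hyperplane arrangement (Corollary \ref{walls}).
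\medbreak
The Hodge-theoretic step in Theorem \ref{brick} adapts the method that Popa and Schnell \cite{PS} use for zeros of one-forms. The division of potentials into cases in Section \ref{onevertex} follows the noncommutative singularity theory of Brown and Wemyss \cite{BW1,BW2}, and the finite cases are the ones in their classification of flops. Growth bounds for cubic and quartic potentials on quivers with three and two vertices appear in Bi's work on type E \cite{Bi}, and are close in spirit to two of our six infinite families. The classification of flops is used only to obtain the number six, in two cases of Corollary \ref{six}. The proofs of (\ref{intromain}) and Theorem \ref{dich} do not depend on it.
\medbreak
Section \ref{background} recalls BPS sheaves and the local structure of quiver moduli. In Section \ref{support} we prove the two general results. Section \ref{onevertex} treats quivers with one vertex. In Section \ref{finiteness} we reduce (\ref{intromain}) to that case, and then return to curves.

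\section{Quivers with potential and their BPS sheaves}\label{background}
\subsection{Moduli spaces and potentials}
Let $Q$ be a finite quiver with vertex set $Q_0$. It is \emph{symmetric} if there are as many arrows from $i$ to $j$ as from $j$ to $i$, for all $i,j$. For $0\neq d\in\N^{Q_0}$ put $|d|=\sum d_i$. Let $R_d$ be the vector space of representations of dimension $d$, let $G_d=\prod \mathrm{GL}(d_i)$, and let $M_d=R_d/\!\!/G_d$. The points of $M_d$ are the semisimple representations, and the simple ones form a smooth open set $M_d^s$. The representations over the origin $0\in M_d$ are the nilpotent ones. The traces of cycles generate the graded ring $\C[M_d]$ \cite{LP}.

If $d_i>0$, let $H_{d,i}$ be the moduli space of pairs $(N,v)$, where $N\in R_d$ and $v\in N_i$ generates $N$. It is smooth, it is projective over $M_d$, and over $M_d^s$ its fibres are $\mathbb{P}^{d_i-1}$ \cite{ER}.
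\medbreak
A \emph{potential} $W$ is a possibly infinite linear combination of cycles of positive length, taken up to rotation. The algebra $\A_W$ is the quotient of the completed path algebra by the closed ideal generated by the cyclic derivatives $\partial_aW$. We write $\mm$ for its arrow ideal. Unless we say otherwise, modules are finite-dimensional left modules. They are the nilpotent representations at which $\tr W$ is critical.

We call $W$ \emph{convergent} if the formal function $\tr W$ converges near $0\in M_d$ for every $d$. Polynomial potentials are convergent. So are the potentials on the Ext-quivers of polystable sheaves on projective Calabi--Yau 3-folds \cite{Toda18}.

\subsection{BPS sheaves}
Let $Q$ be symmetric. Let $\IC_d$ be the intersection complex of $M_d$ if $M_d^s\neq\emptyset$, and zero otherwise. Following \cite{DM20}, set
\[
\BPS_{W,d}=\phi_{\tr W}\IC_d ,
\]
where $\phi_f$ denotes the sum of the vanishing cycle functors over all values of $f$. For convergent $W$ this is a perverse sheaf on a neighbourhood of $0$.

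We use the following criterion \cite{Gin,Mas}. Let $P$ be a perverse sheaf on a complex manifold, with characteristic variety $\Ch(P)$, and let $f$ be holomorphic near $x$. Then
\begin{equation}\label{micro}
x\in\supp\phi_fP\quad\Longleftrightarrow\quad (x,df_x)\in\Ch(P).
\end{equation}
Embed $M_d$ in an affine space. The traces of long cycles lie in the square of the maximal ideal of the origin. So by (\ref{micro}), the condition $0\in\supp\BPS_{W,d}$ depends only on the terms of $W$ up to some length determined by $d$. It therefore makes sense for every potential, by truncation.

\begin{defn}
The \emph{BPS spectrum} of $W$ is the set $\Delta(W)=\{d\neq 0: 0\in\supp\BPS_{W,d}\}$.
\end{defn}

The spectrum is unchanged if we multiply $W$ by a nonzero scalar. It is also unchanged by a formal change of variables. Indeed, for a given $d$ we may replace the change of variables by a polynomial substitution with invertible linear part, and by \cite{Luna} the induced map $M_d\to M_d$ is \'etale at $0$.

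\subsection{Stability conditions and local quivers}\label{local}
Let $Q$ be any quiver. For $\theta\in\Q^{Q_0}$, the slope of $d$ is $\theta\cdot d/|d|$. Let $q\colon M_d^\theta\to M_d$ be the projective morphism from the moduli space of semistable representations. Define $\IC^\theta_d$ and $\BPS^\theta_{W,d}$ as above, with stable representations in place of simple ones. For symmetric $Q$, Toda \cite[Sec.4]{Toda23} proved that $Rq_*\IC_d^\theta\cong\IC_d$, and hence
\begin{equation}\label{toda}
Rq_*\BPS^\theta_{W,d}\cong\BPS_{W,d}.
\end{equation}

Let $S_1,\dots,S_r$ be nonisomorphic stable representations of the same slope. Their \emph{local quiver} $Q'$ has vertices $1,\dots,r$, and its arrows $\epsilon\colon i\to k$ are a basis of $\Ext^1_Q(S_i,S_k)$. It is symmetric if the Euler form of $Q$ is symmetric on the dimension vectors of the $S_i$, and in particular if $Q$ is symmetric. Represent each $\epsilon$ by linear maps $\epsilon(a)$ indexed by the arrows of $Q$. For a representation $N$ of $Q'$ define
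\begin{equation}\label{functor}
j(N)=\bigoplus_i S_i\otimes N_i,\qquad j(N)(a)=\bigoplus_i S_i(a)\otimes 1+\sum_\epsilon \epsilon(a)\otimes N(\epsilon).
\end{equation}
This is an exact functor to semistable representations of $Q$.

Fix $m\in\N^r$. Put $d=\sum m_i\dim S_i$ and $x_m=[\bigoplus S_i^{m_i}]\in M_d^\theta$. The image of $j\colon R_m(Q')\to R_d$ is a normal slice to the closed orbit over $x_m$. Luna's theorem \cite{Luna,LP} gives the following.
\begin{enumerate}
\item[(L1)] The map $M_m(Q')\to M^\theta_d$ is \'etale at $0\mapsto x_m$. Near $0$ it identifies the simple locus with the stable locus, and so $\IC_m$ with $\IC_d^\theta$.
\item[(L2)] The map $G_d\times^{G_m}R_m(Q')\to R_d$ is \'etale over a neighbourhood of $0$. It identifies the fibre over $0$ with the fibre over $x_m$.
\end{enumerate}
Suppose that the $S_i$ are nilpotent. Substituting (\ref{functor}) in $W$ and taking the trace over the $S_i$ gives a potential $W'$ on $Q'$, with $\tr W'=\tr W\circ j$. It is convergent if $W$ is. By (L2), the functor $j$ induces a bijection, preserving automorphism groups, from isomorphism classes of $\A_{W'}$-modules to those of semistable $\A_W$-modules with stable factors among the $S_i$. If the $S_i$ are $\A_W$-modules, then $W'$ has no linear terms.

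\section{The support of the BPS sheaves}\label{support}
In this section $Q$ is symmetric.

\subsection{The characteristic cycle}
Fix $d$, and let $T$ be the vector space of potentials with terms of length at most $L$, for any sufficiently large $L$. Taking traces embeds $M_d$ in the dual space $T^\vee$, whose cotangent bundle is $T^\vee\times T$. For $V\in T$ the function $\tr V$ is the restriction of a linear function on $T^\vee$, with differential $V$. The conormal variety of $M_d^s$ is therefore
\[
\Lambda_d=\overline{\{(S,V)\in M_d^s\times T: S\text{ is a critical point of }\tr V\}}\subset M_d\times T .
\]

\begin{thm}\label{irred}
The characteristic cycle of $\IC_d$ is $[\Lambda_d]$. In particular, for $W\in T$, a point $x$ lies in $\supp\BPS_{W,d}$ if and only if $(x,W)\in\Lambda_d$.
\end{thm}
\begin{proof}
We may assume $M_d^s\neq\emptyset$. The statement is clear over $M_d^s$. Any other component of $\Ch(\IC_d)$ is the conormal variety of an irreducible closed set $Y\subset M_d\setminus M_d^s$. Suppose there is one. Choose a smooth point $x\in Y$, near which the stabilisers of the semisimple representations in $Y$ are all conjugate. By (\ref{micro}), we have $x\in\supp\phi_f\IC_d$ for every germ $f$ whose differential vanishes on $T_xY$.

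Apply (L1) with $\theta=0$ to the simple summands of $x$. This identifies $(M_d,x)$ with $(M_m(Q'),0)$, where $Q'$ is symmetric and $|m|\geq2$. It takes $Y$ into the linear space $R_m(Q')^{G_m}$, which is embedded in $M_m(Q')$. Choose an involution $a\mapsto a^*$ that reverses the arrows of $Q'$, and put $f=\sum_a\tr(aa^*)$. This is a quadratic form on $R_m(Q')^{G_m}$, so its differential vanishes on $T_xY$. Hence $\phi_f\IC_m\neq0$.

Now choose $i$ with $m_i>0$, and consider $\pi\colon H_{m,i}\to M_m(Q')$. The quadratic form $f$ is nondegenerate on $R_m(Q')$, so its only critical point is the representation on which all arrows vanish. Since $|m|\geq2$, this representation is not generated by one vector at one vertex. So $f\circ\pi$ has no critical points, and $\phi_fR\pi_*\Q=0$ because $\pi$ is proper. By the decomposition theorem a shift of $\IC_m$ is a summand of $R\pi_*\Q$. Thus $\phi_f\IC_m=0$, a contradiction.
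\end{proof}

\begin{cor}\label{count}
Let $W\in T$, and let $x$ be an isolated point of $\supp\BPS_{W,d}$. The dimension of $\BPS_{W,d}$ at $x$ is the number of critical points of $\tr V$ on $M_d^s$ near $x$, for general $V\in T$ close to $W$.
\end{cor}
\begin{proof}
By the index formula \cite{Gin}, this dimension is the intersection multiplicity of the characteristic cycle with $T^\vee\times\{W\}$ at $(x,W)$. That is the local degree of $\Lambda_d\to T$. A general fibre of this map is reduced and lies over $M_d^s$.
\end{proof}

\begin{lem}\label{modules}
Let $W$ be convergent. Every point of $\supp\BPS^\theta_{W,d}\cap q^{-1}(0)$ is a polystable $\A_W$-module.
\end{lem}
\begin{proof}
By (L1) and (L2) it suffices to treat the origin for $\theta=0$, and we may take $W\in T$. The pairs $(N,V)$ with $N$ critical for $\tr V$ form a closed invariant subset of $R_d\times T$. Its image in $M_d\times T$ is closed, so it contains $\Lambda_d$. Hence $\tr W$ has a nilpotent critical point. The orbit closure of this point contains $0\in R_d$, which is therefore critical.
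\end{proof}

\begin{lem}\label{bound}
Let $z\in\mm$ be a possibly infinite linear combination of cyclic paths. Then $|d|\leq\dim\A_W/\A_Wz$ for every $d\in\Delta(W)$.
\end{lem}
\begin{proof}
We show that $\A_W/\A_Wz$ has a quotient of dimension $d$. For this we may truncate $W$ and $z$. By Theorem \ref{irred} there are $V_k\to W$ in $T$ and simple critical points $S_k$ of $\tr V_k$, with $S_k\to0$ in $M_d$. Choose $i$ with $d_i>0$, and an eigenvector $v_k\in(S_k)_i$ of $z$. Its eigenvalue tends to zero. Since $H_{d,i}$ is proper over $M_d$, a subsequence of the $(S_k,v_k)$ converges to a pair $(N,v)$. Then $N$ is nilpotent and critical for $\tr W$, it is generated by $v$, and $zv=0$.
\end{proof}

\subsection{Bricks}
A stable module lies in the support of $\BPS^\theta_{W,d}$. This does not yet show that $\BPS_{W,d}\neq0$, since a nonzero perverse sheaf can have zero direct image. We exclude this by using a volume form on the moduli space.

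\begin{thm}\label{brick}
If $\A_W$ has a brick of dimension $d$, then $d\in\Delta(W)$.
\end{thm}
\begin{proof}
Let $N\in R_d$ be the brick. After truncation we may assume $W\in T$. Since $Q$ has a brick of dimension $d$, Schofield's theorem \cite[Thm.6.1]{Sch} says that the dimension vector $e$ of a proper nonzero subrepresentation of a general representation satisfies $\langle e,d\rangle>\langle d,e\rangle$, for the Euler form of $Q$. This form is symmetric, so a general representation is simple.
\medbreak
Put $G=G_d/\C^*$. The stabiliser of $N$ in $G$ is trivial. Choose an affine subspace of $R_d$ through $N$ complementary to the tangent space of the orbit, and an affine open neighbourhood $U$ of $N$ in it such that $G\times U\to R_d$ is \'etale. Then $U\to M_d$ is dominant and generically finite. By compactification and resolution, it extends to a projective morphism $\pi\colon X\to M_d$, with $X$ smooth and $U\subset X$ open and dense.

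Contract a constant volume form on $R_d$ with the vector fields given by a basis of the Lie algebra of $G$, and call the result $\sigma$. The volume form is invariant because $Q$ is symmetric. So $\sigma$ is invariant and horizontal, and it descends to a top form $s$ on $M_d^s$. On $U$ we have $\pi^*s=\sigma|_U$, which is nonzero at $N$.

We claim that $\pi^*s$ is regular on $X$. Let $\OO$ be the local ring of a prime divisor in $X$, with fraction field $K$. The generic point of $U$ is an absolutely simple representation $N_K$ over $K$. Let $B\subset\End_K(N_K)$ be the $\OO$-algebra spanned by the paths. Every element of $B$ has trace in $\OO$, because $\pi$ is a morphism. By Burnside's theorem $B$ contains a $K$-basis of $\End_K(N_K)$, and so $B$ lies in the $\OO$-span of the dual basis for the trace form. Thus $B$ is finite over $\OO$, and it preserves a lattice in $N_K$. A basis of this lattice, compatible with the vertices, gives a lift $\rho\colon\operatorname{Spec}\OO\to R_d$ of $\pi$. Then $\pi^*s=\rho^*\sigma$ has no pole along the divisor. This proves the claim.
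\medbreak
Regard $\pi$ as a morphism to $T^\vee$, and let $\MM=\mathcal{H}^0\pi_+\omega_X$ be the direct image of the right $\mathcal{D}$-module $\omega_X$. By Saito's direct image theorem \cite[Thm.5.3.1]{Sai}, $\MM$ underlies a polarisable pure Hodge module, and the filtered direct image is strict. Strictness means that the lowest piece of the Hodge filtration is $\pi_*\omega_X$, and that
\[
\gr^F\MM=R^0\pi_*K^\bullet,\qquad K^k=\Omega_X^{\dim X+k}\otimes\C[T].
\]
The differential of $K^\bullet$ is multiplication by $\sum_i\pi^*dy_i\otimes\xi_i$, where $y_i$ and $\xi_i$ are dual coordinates on $T^\vee$ and $T$.

Evaluation at $(N,W)\in X\times T$ maps $K^0$ to the line $\omega_X|_N$. It kills the image of $K^{-1}$, since at this point the differential is multiplication by $d(\tr W)_N=0$. We obtain a homomorphism of $\C[T^\vee\times T]$-modules
\begin{equation}\label{ev}
\gr^F\MM\longrightarrow\C_{(0,W)}
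\end{equation}
to the residue field at $(0,W)$, which is nonzero on $\pi^*s$.

Decompose $\MM$ by strict support. Over a dense open subset of $M_d^s$ the map $\pi$ is finite and \'etale, and there $\pi_*\Q$ is the sum of the constant sheaf and the kernel of the trace. So we have a decomposition of Hodge modules $\MM=\MM_1\oplus\MM_2$, where $\MM_1$ has underlying perverse sheaf $\IC_d$ and generically consists of pullbacks from $M_d$. The component of $\pi^*s$ in $\MM_2$ is a section of $\pi_*\omega_X$ that vanishes generically. This sheaf is torsion free on $M_d$, so the component is zero. Hence (\ref{ev}) is nonzero on $\gr^F\MM_1$, and
\[
(0,W)\in\supp\gr^F\MM_1=\Ch(\IC_d).
\]
The theorem now follows from (\ref{micro}).
\end{proof}

We say that $\theta\in\mathbb{R}^{Q_0}$ lies on a \emph{wall} of $\A_W$ if there is a nonzero $\theta$-semistable module of slope zero. For contraction algebras the walls are known to form a hyperplane arrangement \cite{Aug}. The same holds in general.

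\begin{cor}\label{walls}
The union of the walls of $\A_W$ is $\bigcup_{d\in\Delta(W)}d^\perp$. For indivisible $d$ the following are equivalent:
\begin{enumerate}
\item $d\in\Delta(W)$;
\item $\A_W$ has a brick of dimension $d$;
\item $\A_W$ has a $\theta$-stable module of dimension $d$, for every $\theta\in d^\perp$ with $\theta\cdot e\neq0$ for all $0<e<d$.
\end{enumerate}
\end{cor}
\begin{proof}
If $\theta$ lies on a wall, there is a stable module of slope zero. It is a brick, so its dimension vector is in $\Delta(W)$. Conversely let $d\in\Delta(W)$ and $\theta\in d^\perp$. In dimension $d$, semistability depends only on the signs of the numbers $\theta\cdot e$ for $e\leq d$. So we may take $\theta$ rational, and we may truncate $W$. By (\ref{toda}) and Lemma \ref{modules} there is a semistable module of dimension $d$. For $\theta$ as in (3) it is stable. Such $\theta$ exist when $d$ is indivisible, so (1) implies (3) and (3) implies (2). Theorem \ref{brick} closes the cycle.
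\end{proof}

\section{Potentials on a quiver with one vertex}\label{onevertex}
In this section $Q$ has one vertex and $W$ has no linear terms. The \emph{order} of a potential is the least length of its terms. By the splitting lemma \cite{BW1}, after a formal change of variables
\[
W=s_1^2+\dots+s_k^2+W^\circ,
\]
where $W^\circ$ has order at least three and involves only the remaining variables. We have $\A_W\cong\A_{W^\circ}$.

\subsection{Six families with full spectrum}
The following lemma turns one rigid module for one potential into a BPS state for a whole linear space of potentials.

Give the variables nonnegative integer weights, and write $V_k$ for the part of weight $k$ of a potential $V$. For $\tau\in\C$, let $\tau\cdot S$ be obtained from the representation $S$ by multiplying each variable of weight $k$ by $\tau^k$.

\begin{lem}\label{persist}
Let $0\leq u<w$. Let $U$ and $V$ be polynomial potentials whose terms have weight at most $u$ and at most $w$ respectively. Let $S\in M_n^s$ be a critical point of $\tr U$. Suppose that
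\begin{enumerate}
\item near $S$, the critical scheme $C\subset M_n^s$ of $\tr U$ is smooth;
\item $S$ is an isolated critical point of $\tr V|_C$;
\item $0\cdot S'=0\cdot S$ in $M_n$ for all $S'\in C$ near $S$.
\end{enumerate}
Then $(0\cdot S,\,U_u+P)\in\Lambda_n$ for every $P\in T$ whose terms have weight at least $w$.
\end{lem}
\begin{proof}
We take $T$ large enough to contain $U$ and $V$. The set of $P$ satisfying the conclusion is Zariski closed in the vector space of those allowed. So it is enough to treat $P$ close to $V_w$. Put
\[
W_\tau=\sum_{k\leq u}\tau^{u-k}U_k+\sum_{k<w}\tau^{w-k}V_k+P .
\]
For $\tau\neq0$ we have
\begin{equation}\label{rescale}
\tau^{-u}\tr W_\tau(\tau\cdot S')=\tr U(S')+\tau^{w-u}h(S'),\qquad h=\tr\Big(\sum_{k<w}V_k+\sum_{k\geq w}\tau^{k-w}P_k\Big).
\end{equation}
By (1) there are coordinates $(c,\nu)$ at $S$ in which $\tr U$ is a constant plus $\sum\nu_i^2$. The equations saying that the $\nu$-derivatives of (\ref{rescale}) vanish have a unique small solution $\nu=\nu(c,\tau,P)$, which is zero when $\tau=0$. The remaining equations are $\partial h/\partial c=0$. They form a holomorphic system of $\dim C$ equations in $\dim C$ unknowns. By (2) this system has an isolated solution when $(\tau,P)=(0,V_w)$, so it has a nearby solution for all nearby parameters.

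We obtain simple representations $S_\tau$ near $S$ with $(\tau\cdot S_\tau,W_\tau)\in\Lambda_n$. Let $\tau\to0$. Then $W_\tau\to U_u+P$. Every limit point of the $S_\tau$ lies in $C$, so $\tau\cdot S_\tau\to 0\cdot S$ by (3).
\end{proof}

Five of the six families come from the Lie algebra $\mathfrak{so}_3\cong\mathfrak{sl}_2$. Put
\[
E(a,b,c)=a[b,c]-\tfrac12(a^2+b^2+c^2),\qquad F(a,b)=\tfrac12\big([a,b]^2-a^2-b^2\big).
\]
The critical points of $\tr E$ are the solutions of $[a,b]=c$, $[b,c]=a$, $[c,a]=b$. The critical points of $\tr F$ are the solutions of the same equations, with the first taken as the definition of $c$. So each of $\tr E$ and $\tr F$ has exactly one critical point on $M_n^s$, for every $n\geq1$.

\begin{prop}\label{infinite}
In each of the following cases, $\Delta(W)$ contains every positive integer. In all but the first, $W^\circ$ is a potential in two variables $x,y$.
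\begin{enumerate}
\item[(I)] At least three variables remain after splitting.
\item[(II)] $W^\circ$ has order at least four.
\item[(III)] Every term of $W^\circ$ has weight at least six, when $x,y$ have weights $2,1$.
\item[(IV)] Every term of $W^\circ-x^3/3$ has degree at least four in $y$.
\item[(V)] Every term of $W^\circ-y^4/4$ has degree at least three in $x$.
\item[(VI)] $W^\circ-x^3/3$ has order at least five.
\end{enumerate}
\end{prop}
\begin{proof}
Fix $n$ and truncate $W$. We apply Lemma \ref{persist} with the following data.
\[
\begin{array}{c|c|c|c|c|c}
 &\text{weights}&u&w&U&V\\ \hline
\text{I}&1,\dots,1&0&3&0&E(x_1,x_2,x_3)+x_4^2+x_5^2+\cdots\\
\text{II}&1,1&0&4&0&F(x,y)\\
\text{III}&2,1&0&6&0&F(x,y)\\
\text{IV}&0,1&0&4&x^3/3-x&F(y,xyx)\\
\text{V}&1,0&0&3&y^4/4-y&E(x,yxy^2,y^2xy)\\
\text{VI}&1,1&3&5&x^3/3-x&p(y)+r(-y-cx)
\end{array}
\]
The quintic polynomials $p,r$ and the constant $c$ are chosen below. To include the variables $s_i$, give them weight $w/2$, doubling all weights if necessary. Add $\sum s_i^2$ to $V$, and let the $s_i$ act by zero on $S$.

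The scheme $C$ is all of $M_n^s$, or is defined by $x^2=1$, or by $y^3=1$. So (1) holds. In the last three cases the constrained matrix has constant conjugacy class near any point of $C$. This gives (3), which is trivial when all weights are positive. It also shows that a point of $C$ is critical for $\tr V|_C$ exactly when the derivatives in the unconstrained matrices vanish. It remains to find $S$ satisfying (2). In cases I--III we take the irreducible $n$-dimensional representation of $\mathfrak{so}_3$.
\medbreak
In case IV put $y'=xyx$. Conjugation by $x$ exchanges $y$ and $y'$, and $F$ is symmetric. So the derivative of $\tr V$ in $y$ is $2(\partial_aF)(y,y')$, and it vanishes if and only if $(y,y')$ is critical for $\tr F$. Take for $(y,y')$ the irreducible representation. Exchanging $y$ and $y'$ is an automorphism of $\mathfrak{so}_3$. By Schur's lemma it is induced by a matrix $x$ with $x^2=1$, unique up to sign. At a nearby critical point the pair $(y,y')$ is still irreducible, so $S=(x,y)$ is isolated. Case V is the same, using the cyclic symmetry of $E$: the cyclic permutation of the three generators is induced by a matrix $y$ with $y^3=1$, unique up to a cube root of unity.
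\medbreak
In case VI put $A=y$ and $B=-y-cx$, so that
\begin{equation}\label{DS}
A+B+cx=0,\qquad x^2=1 .
\end{equation}
We seek a solution in which $A$ and $B$ are semisimple, with eigenvalues $a_1,\dots,a_4$ and $b_1,\dots,b_4$ of multiplicities $m_i$ and $m_i'$, and $x$ has eigenvalues $\pm1$ of multiplicities $k_\pm$. Choose each of the three partitions of $n$ to have parts as equal as possible, allowing zero parts, except that we take $m=(l+1,l,l,l-1)$ if $n=4l$. Then the $m_i$ are not all equal, and
\[
\sum m_i^2+\sum m_i'^2+k_+^2+k_-^2=n^2+2 .
\]
This identity says that the associated dimension vector on the star-shaped graph $\widetilde{E}_7$ has Tits form one, so it is a real root, and in particular indivisible. Choose $a_i,b_i,c$ general, subject to the vanishing of the trace of $A+B+cx$. By Crawley-Boevey's solution of the additive Deligne--Simpson problem \cite{CB}, there is an irreducible solution $S$ of (\ref{DS}) with these conjugacy classes, and it is unique up to isomorphism.

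Let $p'(\lambda)=\kappa\prod(\lambda-a_i)$ and $r'(\lambda)=\prod(\lambda-b_i)$, with $\kappa\neq0$. The critical points of $\tr V|_C$ are given by $p'(A)=r'(B)$, so $S$ is one. At a nearby critical point the matrix $p'(A)=r'(B)$ commutes with $A$ and $B$, so it is a small scalar $t$. Then $A$ and $B$ are semisimple, with the same multiplicities as before, and their eigenvalues are the roots $a_i(t)$ of $p'-t$ and $b_i(t)$ of $r'-t$. By (\ref{DS}) the function $\sum m_ia_i(t)+\sum m_i'b_i(t)$ takes the same value at $t$ as at $0$. Its derivative at $0$ is
\[
\frac1\kappa\sum_i\frac{m_i}{\prod_{l\neq i}(a_i-a_l)}+\sum_i\frac{m_i'}{\prod_{l\neq i}(b_i-b_l)} .
\]
The first sum is nonzero for general $a_i$, since it has a pole along $a_i=a_l$ whenever $m_i\neq m_l$. So the derivative is nonzero for general $\kappa$. This forces $t=0$, and $S$ is isolated by uniqueness.
\medbreak
In cases I, II, III and VI, the lemma now gives $(0,W)\in\Lambda_n$. In case IV it gives $(S_0,\,x^3/3-x+P)\in\Lambda_n$ for all $P$ of weight at least $w$, where $S_0=0\cdot S$. Substitute $x/\varepsilon$ for $x$ and multiply the potential by $\varepsilon^3$. This shows that $(\varepsilon S_0,\,x^3/3-\varepsilon^2x+P)\in\Lambda_n$ for all such $P$, and we let $\varepsilon\to0$. Case V is finished in the same way.
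\end{proof}

\subsection{The remaining potentials}
Positive weights on the variables define a complete filtration of $\A_W$. Suppose that $\gr\A_W$ is a quotient of a graded algebra $\Gamma$, and that $z$ is homogeneous of positive weight with $\dim\Gamma/\Gamma z<\infty$. By successive approximation, lifts of a homogeneous basis of $\Gamma/\Gamma z$ generate $\A_W$ as a right $\C[[z]]$-module. We also recall that the algebras
\[
B_e=\C\langle x,y\rangle/(x^2,\,y^3,\,(x+y)^e),\qquad e=3,4,5,
\]
are finite-dimensional. They are the corner algebras at the branch vertex of the preprojective algebras of types $E_6,E_7,E_8$ \cite{BES}.

\begin{prop}\label{finite}
Either a formal change of variables puts $W$ in one of the families of Proposition \ref{infinite}, or $\A_W$ is a finitely generated right $\C[[z]]$-module for some $z\in\mm$.
\end{prop}
\begin{proof}
We may assume $W=W^\circ$. If there is at most one variable, $\A_W$ is a quotient of $\C[[x]]$. In view of I and II, we may assume that there are two variables and that the cubic part of $W$ is nonzero. Cubic potentials in two variables are the same as binary cubic forms. So we may take the cubic part to be $xy^2+\varepsilon x^3/3$ with $\varepsilon\in\{0,1\}$, or $x^3/3$. Until case (c) below we use the weights $1,1$.

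In the first case $\gr\A_W$ is a quotient of $\Gamma=\C\langle x,y\rangle/(xy+yx,\,y^2+\varepsilon x^2)$, and $\Gamma/\Gamma x$ is spanned by $1,y$. So let the cubic part be $x^3/3$. Modulo cyclic words containing $x^2$, the quartic part is
\[
\alpha\,y^4/4+\beta\,xy^3+\gamma\,xyxy/2 .
\]
In these coordinates $(y+\mu x)^4/4$ is the point $(1,\mu,\mu^2)$ of the conic $\alpha\gamma=\beta^2$.
\medbreak
\emph{Case} (a): $\alpha\gamma\neq\beta^2$. A general line through $(\alpha:\beta:\gamma)$ meets the conic in two points of this form. So modulo words containing $x^2$, the quartic part is $(\kappa_1z_1^4+\kappa_2z_2^4)/4$, with $z_i=y+\mu_ix$, $\mu_1\neq\mu_2$ and $\kappa_i\neq0$. We may take
\[
\Gamma=\C\langle x,y\rangle/(x^2,\ \kappa_1z_1^3+\kappa_2z_2^3).
\]
The element $z_1^3$ commutes with $z_1$ and $z_2$, so it is central. The quotient by it is isomorphic to $B_3$. Thus $\Gamma/\Gamma z_1\cong B_3/B_3y$ is finite-dimensional.
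\medbreak
\emph{Case} (b): $\alpha\gamma=\beta^2$ and $\alpha\neq0$. After a linear change of $y$ we have $(\alpha,\beta,\gamma)=(1,0,0)$. A term $\lambda x^2a$ of length at least four is removed by $x\mapsto x-\lambda a$, at the cost of longer terms. Once the quartic part is $y^4/4$, a term $\lambda y^3b$ of length at least five is removed in the same way by $y\mapsto y-\lambda b$. Passing to the limit, we have $W=x^3/3+y^4/4+g$, where the terms of $g$ are products of copies of $xy$ and $xy^2$, and
\[
g=c_1\,xyxy^2+c_2\,(xy^2)^2/2+c_3\,(xy)^3/3+(\text{terms of length at least }7).
\]
If $c_1=c_3=0$ we are in family IV. If $c_1=c_2=0$ we are in family V.

Otherwise put $e=4$ and $z=x+y$ if $c_1\neq0$, and put $e=5$ and $z=(c_3/c_2)x+y$ if $c_1=0$. Modulo cyclic words containing $x^2$ or $y^3$, the lowest part of $g$ is then a nonzero multiple of $z^{e+1}$. For any such word $\omega$ we have $[x,\partial_x\omega]\in(x^2,y^3)$. This is clear if $\omega$ contains $y^3$, and if $\omega$ contains $x^2$ it follows from the identity $[x,\partial_x\omega]=-[y,\partial_y\omega]$. The lowest parts of the three relations $\partial_xW$, $\partial_yW$ and $[x,\partial_xW]=[x,\partial_xg]$ therefore allow us to take
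\[
\Gamma=\C\langle x,y\rangle/(x^2,\ y^3,\ [x,z^e]).
\]
Here $z^e$ is central, so $\Gamma/\Gamma z\cong B_e/B_e(x+y)$ is finite-dimensional.
\medbreak
\emph{Case} (c): $\alpha=\beta=0$. Remove the quartic words containing $x^2$ as above. If $\gamma=0$ we are in family VI. If $y^5$ does not occur in $W$ we are in family III. Otherwise give $x,y$ the weights $2,1$. The lowest part of $\partial_yW$ is a nonzero multiple of $y^4$, and that of $\partial_xW$ is $x^2+\gamma yxy$ modulo $y^4$. After rescaling $y$ we may take
\[
\Gamma=\C\langle x,y\rangle/(y^4,\ x^2-yxy).
\]
In this algebra $x^2y^3=y^3x^2=0$, and hence $x^2y^2x^2=x^2y^3xy=0$. The element $t=x^3=xyxy=yxyx$ is central. It is nilpotent, since $ty^3=0$ and then
\[
t^2y^2=ty^3xyx=0,\qquad t^3y=t^2y^2xyx=0,\qquad t^4=t^3yxyx=0 .
\]
So it suffices to find $z$ such that $\overline\Gamma/\overline\Gamma z$ is finite-dimensional, where $\overline\Gamma=\Gamma/(t)$.

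The algebra $\overline\Gamma$ is spanned by the words that avoid $yxy$, $x^3$, $y^4$, $x^2y^3$, $y^3x^2$ and $x^2y^2x^2$. All but finitely many of them have the form $a(x^2y)^kf_i$, where $a$ lies in a fixed finite set and
\[
f_0=x^2,\quad f_1=x^2y,\quad f_2=x^2y^2,\quad f_3=x^2yx,\quad f_4=x^2y^2x .
\]
Right multiplication is given by
\[
f_0y=f_1,\quad f_1y=f_2,\quad f_1x=f_3,\quad f_2x=f_4,\quad f_3x=f_4y=x^2y\,f_0,
\]
and $f_0x=f_2y=f_3y=f_4x=0$. Put $z=yx^2+xyx+x^2y+xy^3+y^3x$, which has weight five. These rules give $f_iz=x^2y\,f_i$ for each $i$. So the words above with $k\geq1$ lie in $\overline\Gamma z$, as required.
\end{proof}

\begin{thm}\label{dich}
Let $W$ be a potential without linear terms on a quiver with one vertex. The following are equivalent:
\begin{enumerate}
\item $\Delta(W)$ is finite;
\item $\Delta(W)$ omits some positive integer;
\item $\A_W$ is a finitely generated right $\C[[z]]$-module for some $z\in\mm$.
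\end{enumerate}
\end{thm}
\begin{proof}
Clearly (1) implies (2). Propositions \ref{infinite} and \ref{finite} show that (2) implies (3). Lemma \ref{bound} shows that (3) implies (1).
\end{proof}

For the sharp bound we quote one fact from the classification of flops by Brown and Wemyss \cite{BW2}, in the form given in \cite[Thms.1.6--1.8]{Wem}. The Jacobi algebras of
\begin{equation}\label{BW}
x^3+xyxy+y^5+O_6\qquad\text{and}\qquad x^3+y^4+(xy)^3+\lambda(xy^2)^2+O_7\quad(\lambda\neq0)
\end{equation}
are contraction algebras of flops of lengths five and six. Here $O_k$ stands for terms of length at least $k$.

\begin{cor}\label{six}
If the conditions of Theorem \ref{dich} hold, then $\Delta(W)\subset\{1,\dots,6\}$. They are therefore equivalent to $7\notin\Delta(W)$.
\end{cor}
\begin{proof}
We go through the cases in the proof of Proposition \ref{finite}. For those before (a), Lemma \ref{bound} gives the bound two. In case (a) the module $B_3/B_3y$ is spanned by $1,x,yx,xyx$. In case (b) with $e=4$, the module $B_4/B_4(x+y)$ is spanned by $1,x,yx,xyx,yxyx,xyxyx$. So Lemma \ref{bound} gives the bounds four and six.

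Case (b) with $e=5$ is the second form in (\ref{BW}), after rescaling $x$, $y$ and $W$. In case (c), remove $xy^4$ by $y\mapsto y+\lambda x$. This creates quartic terms $x^3y$ and $x^4$, whose removal does not restore $xy^4$. Next remove $xyxy^2$ by $y\mapsto y+\lambda' y^2$, and then the quintic words containing $x^2$. After rescaling we have the first form in (\ref{BW}). In both cases $\A_W$ is thus the contraction algebra of a flop, and we may take $W$ polynomial.

The BPS sheaves are then supported at the origin. Their dimensions depend only on $\A_W$, since they are determined by the Behrend-weighted Euler characteristics of the moduli spaces of cyclic $\A_W$-modules \cite{DM20,Dav}. By \cite[Thm.A]{Dav} they are the Gopakumar--Vafa invariants of the flop, which vanish above its length.
\end{proof}

\section{Finiteness of Jacobi algebras}\label{finiteness}
In this section $W$ is convergent and has no linear terms.

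\subsection{Isolated potentials}
We call $W$ \emph{isolated} if, for every $d$, all critical points of $\tr W$ on $R_d$ over some neighbourhood of $0\in M_d$ are nilpotent.

\begin{lem}\label{isolated}
Let $Q$ be symmetric.
\begin{enumerate}
\item $W$ is isolated if and only if, near the origin, each $\BPS_{W,d}$ has support contained in $\{0\}$.
\item If $\A_W$ is finite-dimensional, then $W$ is isolated.
\item If $Q$ has one vertex, $W$ is isolated and $\Delta(W)$ is finite, then $\A_W$ is finite-dimensional.
\end{enumerate}
\end{lem}
\begin{proof}
(1) A shift of $\IC_d$ is a summand of the direct image of the constant sheaf on $H_{d,i}$. So $\supp\BPS_{W,d}$ lies in the image of the critical locus, which gives one implication. Conversely, suppose there is a critical point over $x\in M_d$. Then the semisimple representation $x$ is critical, and so are its simple summands. These therefore lie in the supports of the BPS sheaves. The direct sum maps are finite \cite{MR}, and the preimage of the origin is the origin. So if $x$ is close to the origin then so are its summands, and the hypothesis makes them nilpotent.

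(2) Suppose that $W$ is not isolated. Choosing vectors of minimal norm in closed orbits, we find critical points that are not nilpotent and tend to $0\in R_d$. Curve selection gives an arc of critical points through $0$ along which the trace of some cycle is nonzero. This arc is a representation of $\A_W$ over $\C[[t]]$. If $\A_W$ is finite-dimensional then $\mm$ is nilpotent, so all these traces vanish, a contradiction.

(3) By Theorem \ref{dich}, $\A_W$ is a finitely generated module over $\C[[t]]$, with $t$ acting as right multiplication by some $z\in\mm$. Suppose that it is infinite-dimensional. Its quotient by torsion is then free of some rank $n>0$. Left multiplication on this quotient defines a formal arc of critical points in $R_n$, centred at a nilpotent representation. Since $W$ is isolated, the analytic Nullstellensatz shows that the traces of all cycles vanish along this arc, so $z$ acts nilpotently. But the image of $1$ generates the quotient as a left module, so it is nonzero, and $z$ multiplies it by $t$. This is a contradiction.
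\end{proof}

\subsection{Reduction to one vertex}
Let $Q$ be any quiver, and suppose that there are only finitely many $\theta$-stable $\A_W$-modules. For each of their slopes $\mu$, let $(Q_\mu,W_\mu)$ be the local quiver with potential of Section \ref{local}, formed from all the stable modules of slope $\mu$.

\begin{lem}\label{HN}
If every $\A_{W_\mu}$ is finite-dimensional, then so is $\A_W$.
\end{lem}
\begin{proof}
The $\A_{W_\mu}$-modules have radical filtrations of bounded length. Applying the exact functor $j$, every semistable $\A_W$-module has a filtration of bounded length whose quotients are direct sums of stable modules. Harder--Narasimhan filtrations also have bounded length, since there are finitely many slopes. So one power $\mm^k$ kills every module. In particular $\mm^k=\mm^{k+1}$, and $\mm^k=0$ by completeness.
\end{proof}

\begin{thm}\label{main}
Let $Q$ be a symmetric quiver, and let $W$ be a convergent potential without linear terms. Then $\A_W$ is finite-dimensional if and only if, near the origin, every $\BPS_{W,d}$ has support contained in $\{0\}$ and all but finitely many of them are zero.
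\end{thm}
\begin{proof}
By Lemma \ref{isolated}(1), the second condition says that $W$ is isolated and $\Delta(W)$ is finite. If $\A_W$ is finite-dimensional, this follows from Lemma \ref{isolated}(2) and from Lemma \ref{bound} with $z=0$. This implication is due to Davison \cite[Thm.B]{Dav}.
\medbreak
Suppose that $W$ is isolated and $\Delta(W)$ is finite. By Theorem \ref{brick} the bricks of $\A_W$ have bounded dimension, so they are the bricks of $\A_W/\mm^k$ for some $k$. A finite-dimensional algebra whose bricks have bounded dimension has finitely many of them, by Schroll and Treffinger \cite{ST}. We argue by induction on the number of bricks. If $Q$ has one vertex, Lemma \ref{isolated}(3) applies. Otherwise choose $\theta$ so that two of the simple modules at the vertices have different slopes. Stable modules are bricks, so there are finitely many. By Lemma \ref{HN}, it is enough to show that the inductive hypothesis applies to each $(Q_\mu,W_\mu)$.

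The quiver $Q_\mu$ is symmetric, and $W_\mu$ is convergent without linear terms. The functor $j$ identifies the bricks of $\A_{W_\mu}$ with the semistable bricks of $\A_W$ of slope $\mu$. Some simple module has another slope, so there are strictly fewer of these than there are bricks of $\A_W$.

For each $d$, the polystable $\A_W$-modules form a finite set $Z_d\subset M_d^\theta$. Let $N$ be a critical point of $\tr W_\mu$ over a point near $0\in M_m(Q_\mu)$. By (L2), $j(N)$ is a critical point of $\tr W$, and it lies over a point near $0\in M_d$. So it is nilpotent, and its class lies in $Z_d$. This class is close to $x_m$, so it equals $x_m$. By (L1), $N$ is nilpotent. Thus $W_\mu$ is isolated.

Finally let $m\in\Delta(W_\mu)$. By (L1), $x_m\in\supp\BPS^\theta_{W,d}$. By Lemma \ref{modules} this support meets $q^{-1}(0)$ in a subset of $Z_d$. So the restriction of $q$ to the support is finite over a neighbourhood of $0$. The support of a direct image under a finite map is the image of the support. Hence $d\in\Delta(W)$ by (\ref{toda}). Each $d$ arises from finitely many $m$, so $\Delta(W_\mu)$ is finite.
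\end{proof}

For an arbitrary quiver, $\theta$ is called \emph{generic} if the Euler form is symmetric on the dimension vectors of each slope. This is the setting in which the sheaves $\BPS^\theta_{W,d}$ are defined in \cite{DM20}.

\begin{cor}\label{chamber}
Let $Q$ be any quiver and let $\theta$ be generic. Suppose that, over neighbourhoods of the origins of the $M_d$, the supports of all the $\BPS^\theta_{W,d}$ together contain only finitely many points. Then $\A_W$ is finite-dimensional.
\end{cor}
\begin{proof}
A stable module is a smooth point of $M_d^\theta$ at which $\tr W$ is critical, so it lies in the support. Hence there are finitely many. Each $Q_\mu$ is symmetric. By (L1), each $W_\mu$ satisfies the second condition of Theorem \ref{main}. Now apply Lemma \ref{HN}.
\end{proof}

\begin{rem}
For an isolated potential on a symmetric quiver, the numerical BPS invariant in dimension $d$ is the dimension of the vector space $\BPS_{W,d}$. Theorem \ref{main} then says that $\A_W$ is finite-dimensional exactly when almost all of these integers vanish. Some condition on supports is needed, as the zero potential on one loop shows. For potentials that are not isolated, our nonvanishing results concern the sheaves, and we make no claim about the Euler characteristics of their stalks.
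\end{rem}

\begin{rem}
For a $(-2)$-curve of width $k$ the potential is $x^{k+1}$. Corollary \ref{count} identifies the numerical specialisation of the invariant $\mathbb{L}^{-1/2}(1-[\mu_{k+1}])$ of \cite{DM17} with the number $k$ of critical points of a general perturbation. It extends to all isolated potentials the description in \cite{BKL} of the invariants of a flop as counts of $(-1,-1)$-curves in a deformation.
\end{rem}

\begin{rem}
Let $C$ be a smooth rational curve in a projective Calabi--Yau 3-fold, with normal bundle $\OO(k)\oplus\OO(-k-2)$ and $k\geq-1$. Its noncommutative deformation algebra is $\A_W$ for a convergent potential of order at least three in $k+1$ variables, and $M_n$ with the function $\tr W$ is the local model for the moduli space of sheaves at $\OO_C^{\oplus n}$ \cite{DW,Toda18}. If $k\geq2$, then by family I the curve carries BPS states in every degree. For any $k$, if the BPS sheaves are supported at the points $\OO_C^{\oplus n}$ and a single one of them vanishes, then the deformation algebra is finite-dimensional. The contraction conjecture, for which see \cite[Sec.1.6]{Wem}, predicts that $C$ is then a flopping curve. We do not address that conjecture here.
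\end{rem}

\begin{thebibliography}{99}
\bibitem{Aug} J.~August, \emph{The tilting theory of contraction algebras}, Adv. Math. 374 (2020).
\bibitem{Bi} S.~Bi, \emph{On the Type E case of the Brown Wemyss realization conjecture}, arXiv:2611.25467.
\bibitem{BES} J.~Bia{\l}kowski, K.~Erdmann and A.~Skowro\'nski, \emph{Deformed preprojective algebras of generalized Dynkin type}, Trans. Amer. Math. Soc. 359 (2007).
\bibitem{BW1} G.~Brown and M.~Wemyss, \emph{Local normal forms of noncommutative functions}, arXiv:2111.05900.
\bibitem{BW2} G.~Brown and M.~Wemyss, \emph{The classification of smooth 3-fold flops}, arXiv:2610.31073.
\bibitem{BKL} J.~Bryan, S.~Katz and N.~C.~Leung, \emph{Multiple covers and the integrality conjecture for rational curves in Calabi--Yau threefolds}, J. Algebraic Geom. 10 (2001).
\bibitem{CB} W.~Crawley-Boevey, \emph{On matrices in prescribed conjugacy classes with no common invariant subspace and sum zero}, Duke Math. J. 118 (2003).
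\bibitem{Dav} B.~Davison, \emph{Refined invariants of flopping curves and finite-dimensional Jacobi algebras}, arXiv:1903.00659.
\bibitem{DM17} B.~Davison and S.~Meinhardt, \emph{The motivic Donaldson--Thomas invariants of $(-2)$-curves}, Algebra Number Theory 11 (2017).
\bibitem{DM20} B.~Davison and S.~Meinhardt, \emph{Cohomological Donaldson--Thomas theory of a quiver with potential and quantum enveloping algebras}, Invent. Math. 221 (2020).
\bibitem{DW} W.~Donovan and M.~Wemyss, \emph{Noncommutative deformations and flops}, Duke Math. J. 165 (2016).
\bibitem{ER} J.~Engel and M.~Reineke, \emph{Smooth models of quiver moduli}, Math. Z. 262 (2009).
\bibitem{Gin} V.~Ginsburg, \emph{Characteristic varieties and vanishing cycles}, Invent. Math. 84 (1986).
\bibitem{Katz} S.~Katz, \emph{Genus zero Gopakumar--Vafa invariants of contractible curves}, J. Differential Geom. 79 (2008).
\bibitem{KM} S.~Katz and D.~Morrison, \emph{Gorenstein threefold singularities with small resolutions via invariant theory for Weyl groups}, J. Algebraic Geom. 1 (1992).
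\bibitem{KS} M.~Kontsevich and Y.~Soibelman, \emph{Stability structures, motivic Donaldson--Thomas invariants and cluster transformations}, arXiv:0811.2435.
\bibitem{LP} L.~Le~Bruyn and C.~Procesi, \emph{Semisimple representations of quivers}, Trans. Amer. Math. Soc. 317 (1990).
\bibitem{Luna} D.~Luna, \emph{Slices \'etales}, M\'em. Soc. Math. France 33 (1973).
\bibitem{Mas} D.~Massey, \emph{A little microlocal Morse theory}, Math. Ann. 321 (2001).
\bibitem{MR} S.~Meinhardt and M.~Reineke, \emph{Donaldson--Thomas invariants versus intersection cohomology of quiver moduli}, J. Reine Angew. Math. 754 (2019).
\bibitem{PS} M.~Popa and C.~Schnell, \emph{Kodaira dimension and zeros of holomorphic one-forms}, Ann. of Math. 179 (2014).
\bibitem{Sai} M.~Saito, \emph{Modules de Hodge polarisables}, Publ. Res. Inst. Math. Sci. 24 (1988).
\bibitem{Sch} A.~Schofield, \emph{General representations of quivers}, Proc. London Math. Soc. 65 (1992).
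\bibitem{ST} S.~Schroll and H.~Treffinger, \emph{A $\tau$-tilting approach to the first Brauer--Thrall conjecture}, Proc. Amer. Math. Soc. 150 (2022).
\bibitem{Toda15} Y.~Toda, \emph{Non-commutative width and Gopakumar--Vafa invariants}, Manuscripta Math. 148 (2015).
\bibitem{Toda18} Y.~Toda, \emph{Moduli stacks of semistable sheaves and representations of Ext-quivers}, Geom. Topol. 22 (2018).
\bibitem{Toda23} Y.~Toda, \emph{Gopakumar--Vafa invariants and wall-crossing}, J. Differential Geom. 123 (2023).
\bibitem{Wem} M.~Wemyss, \emph{The taming of 3-fold flops}, arXiv:2610.31079.
\end{thebibliography}

\end{document}
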